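\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm, tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Note on Eulerian Circuits and Perfect Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, directly from perfect matchings, of the theorem of
Brightwell and Winkler that counting Eulerian circuits in an undirected
graph is \#P-complete.
\end{abstract}

\section{Introduction}

Whether a graph has an Eulerian circuit can be seen from its degrees and
its connectivity. How many it has is another matter. For directed graphs
the BEST Theorem turns the question into one about spanning trees, and a
determinant answers it. For undirected graphs, Brightwell and Winkler
\cite{BW} proved in 2004 that the problem is \#P-complete. Creed \cite{C}
later extended this to planar graphs, and Ge and \v{S}tefankovi\v{c}
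\cite{GS} to 4-regular planar graphs.

The proof in \cite{BW} uses the BEST Theorem to pass from circuits to
orientations equipped with a spanning tree. From these it obtains the
number of Eulerian orientations of a graph modulo many primes, and
assembles the residues by the Chinese Remainder Theorem. A second
reduction is then needed, to show that counting Eulerian orientations is
itself hard \cite{MW,BW}. We know of no earlier proof that bypasses Eulerian
orientations.

Here we give a single reduction, with no orientations, trees or primes.
The only result we assume is Valiant's theorem \cite{V1} that counting the
perfect matchings of a simple graph, even a bipartite one, is \#P-hard.
(Hardness is under polynomial-time Turing reductions, as in \cite{BW}.)
We show that an oracle for Eulerian circuits evaluates a certain
polynomial at powers of 3, and that one coefficient of this polynomial is
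a known nonzero multiple of the number of perfect matchings.

Several of the tools are borrowed. The idea of a new root joined to other
vertices by double edges is from \cite{BW}. Transition systems go back to
Kotzig \cite{K}, and our polynomial is a variant of Martin's circuit
partition polynomial \cite{M}. Hardness proofs by interpolation are due to
Valiant \cite{V2}, and Jaeger, Vertigan and Welsh \cite{JVW} obtained
interpolation points by stretching edges. Subdivided edges joined to a
common vertex also appear in Aghazadeh's reduction \emph{from} Eulerian
circuits to cover times \cite{A}.

The multiple just mentioned comes from the following known identity; see
for instance \cite[Section 3]{MR}, where it is given with a general weight
in place of $-1$. A \emph{pairing} of a set is a partition of it into
pairs.

\begin{lemma}\label{lem:sign}
Fix a pairing $\mu$ of $\{1,\dots,2h\}$, where $h\ge1$. For each pairing
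$\pi$ of the same set, let $c(\pi)$ be the number of alternating cycles
formed by $\mu$ and $\pi$, a common pair counting as one cycle. Then
\[
\sum_\pi (-1)^{c(\pi)} \;=\; \prod_{j=0}^{h-1}(2j-1).
\]
\end{lemma}

\begin{proof}
Build $\pi$ while walking round the cycles, starting each cycle at the
least unvisited element and crossing its $\mu$-pair first. Suppose we have
just crossed a $\mu$-pair and $j$ of them remain unvisited. The
$\pi$-partner of our present element is either the start of the current
cycle, which closes the cycle and contributes a factor $-1$, or one of the
$2j$ unvisited elements. These choices have total weight $2j-1$. Each
$\pi$ is built exactly once, and $j$ takes the values $h-1,\dots,0$ in
turn.
\end{proof}

\section{Circuits, Transitions, Taps and Matchings}

Graphs are finite, undirected and simple unless we say otherwise. An
\emph{Eulerian circuit} is a closed walk using every edge exactly once.
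As in \cite{BW}, it has a direction but no starting point; ignoring the
direction would just halve the count.

Let $H$ be a graph, with at least one edge, in which all degrees are even
and positive. A \emph{transition system} $T$ of $H$ consists of a pairing
of the edges at each vertex. If we always leave a vertex by the partner of
the edge on which we arrived, the edges of $H$ fall into undirected closed
trails. We write $C\in T$ when $C$ is one of these trails. Give each edge
$e$ a positive integer \emph{length} $\ell(e)$, let $\ell(C)$ and
$\ell(H)$ denote total lengths, and put
\[
P(x)\;=\;\sum_T\ \prod_{C\in T}\bigl(x^{\ell(C)}-1\bigr).
\]

For a positive integer $t$, form $H_t$ by subdividing each edge $e$ with
$t\ell(e)$ new vertices, called \emph{taps}, and joining every tap by two
parallel edges to one new vertex $r$ (Figure~\ref{fig:taps}). Subdividing
these parallel edges would make $H_t$ simple without changing its number
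of Eulerian circuits, so an oracle for simple graphs can be applied to it.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[old/.style={circle,fill,inner sep=1.7pt},
                    tap/.style={circle,draw,fill=white,inner sep=1.7pt}]
\node[old,label=left:$u$]  (u) at (0,0) {};
\node[old,label=right:$v$] (v) at (6,0) {};
\node[old,label=below:$r$] (r) at (3,-1.7) {};
\draw (u)--(v);
\foreach \i in {1,2,3}{
  \node[tap] (z\i) at (1.5*\i,0) {};
  \draw (z\i) to[bend left=12] (r);
  \draw (z\i) to[bend right=12] (r);}
\end{tikzpicture}
\caption{An edge $uv$ with three taps}\label{fig:taps}
\end{figure}

\begin{lemma}\label{lem:taps}
The number of Eulerian circuits of $H_t$ is $2^k(k-1)!\,P(3^t)$, where
$k=t\ell(H)$ is the number of taps.
\end{lemma}

\begin{proof}
Choose a pairing of the edges at every vertex of $H_t$ except $r$. Since
$r$ has degree $2k$, this splits the edges into $k$ trails from $r$ to
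$r$, and possibly some closed trails that miss $r$. Call the choice
\emph{good} if there are none of the latter. Every Eulerian circuit
determines a good choice, by pairing consecutive edges. Each good choice
arises from exactly $2^k(k-1)!$ circuits, obtained by directing the $k$
trails and putting them in cyclic order.

It remains to count the good choices. The pairings at the vertices of $H$
form a transition system $T$. A tap has three pairings: one runs
\emph{straight} along the subdivided edge, and the other two divert both
sides to $r$. So the closed trails missing $r$ are precisely those
$C\in T$ on which all $t\ell(C)$ taps are straight. As each tap lies on
exactly one $C\in T$, there are $\prod_{C\in T}(3^{t\ell(C)}-1)$ good
choices extending $T$. Now sum over $T$.
\end{proof}

\begin{theorem}
The problem of counting the Eulerian circuits of a simple undirected graph
is \#P-complete.
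\end{theorem}

\begin{proof}
The problem is in \#P, since each circuit can be listed in just one way
starting from a fixed edge, and such a list is easily checked.

For hardness, suppose we want the number $N$ of perfect matchings of a
graph $G$. We may assume that $G$ has $2h>0$ vertices. We may also assume
that all its degrees are odd. If not, add two adjacent vertices $a$ and
$b$, and join $a$ to the vertices of $G$ of even degree, of which there
are an even number. All degrees are now odd, and $N$ is unchanged because
$b$ must be matched to $a$. Let $m$ be the number of edges of $G$, and
write the degree of $v$ as $2d_v+1$.

Form $H$ by adding a vertex $w$, joined to each vertex of $G$ by an edge
that we call a \emph{spoke}. All degrees in $H$ are even. Give the edges
of $G$ length $1$ and the spokes length $m+1$. The polynomial $P$ then has
degree at most $D=\ell(H)=m+2h(m+1)$. By Lemma~\ref{lem:taps}, oracle
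calls on $H_1,\dots,H_{D+1}$ give its values at $D+1$ distinct points, so
we can find its coefficients in polynomial time by interpolation. We claim
that the coefficient of $x^{m-h}$ is
\begin{equation}\label{eq:coeff}
N\cdot\prod_{v\in V(G)}(2d_v-1)!!\cdot\prod_{j=0}^{h-1}(2j-1),
\end{equation}
where $(2d-1)!!$ is the number of pairings of $2d$ objects, equal to $1$
when $d=0$. Both products are nonzero and easy to compute, so the claim
gives us $N$.

To prove the claim we may work modulo $x^{m+1}$. Given $T$, let $c(T)$ be
the number of its trails that pass through $w$, and let $F(T)$ be the set
of edges of $G$ on those trails. Each such trail contains a spoke, so its
factor $x^{\ell(C)}-1$ reduces to $-1$. The other trails have total length
$m-|F(T)|$. Hence $T$ contributes a polynomial with leading term
\[
(-1)^{c(T)}\,x^{m-|F(T)|}.
\]
At every vertex of $G$ the spoke is paired with an edge of $G$, and that
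edge belongs to $F(T)$. Thus $F(T)$ covers all $2h$ vertices, and so
$|F(T)|\ge h$, with equality exactly when $F(T)$ is a perfect matching.
The coefficient of $x^{m-h}$ is therefore the sum of $(-1)^{c(T)}$ over
those $T$ for which $F(T)$ is a perfect matching.

Fix a perfect matching $M$. If $F(T)=M$, then at each vertex of $G$ the
spoke is paired with the edge of $M$. Conversely, if this is so, then a
trail leaving $w$ always returns round one of the $h$ triangles formed by
an edge of $M$ and two spokes, and $F(T)=M$. The other $2d_v$ edges at
each $v$ can be paired in $(2d_v-1)!!$ ways, with no effect on $c(T)$. The
pairing $\pi$ at $w$ is also arbitrary, and $c(T)$ is the number $c(\pi)$
of Lemma~\ref{lem:sign}, with $\mu$ pairing the two spokes of each
triangle. By that lemma, every $M$ contributes
$\prod_v(2d_v-1)!!\cdot\prod_{j=0}^{h-1}(2j-1)$, which proves
(\ref{eq:coeff}).
\end{proof}

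\noindent
{\bf Remark}

One oracle call is in fact enough to find $N$. If $H$ has $q$ edges, then
it has at most $(2q)^q$ transition systems, each with at most $q$ trails,
so no coefficient of $P$ exceeds $(4q)^q$ in absolute value. Take the
least $t$ with $3^t>2(4q)^q$, so that $t=O(q\log q)$. The coefficients of
$P$ are then the digits of $P(3^t)$ in base $3^t$, with digits taken
between $-3^t/2$ and $3^t/2$.

The reduction needs exact counts and says nothing about approximation. For
that problem, Chen and Liu \cite[Corollary C.8]{CL} have recently given a
fully polynomial randomized approximation scheme.

\begin{thebibliography}{99}

\bibitem{A} R. Aghazadeh, How hard is it to compute cover time?,
arXiv:2610.38998 (2026).

\bibitem{BW} G. R. Brightwell and P. Winkler, Note on counting Eulerian
circuits, arXiv:cs/0405067 (2004). Conference version: Counting Eulerian
circuits is \#P-complete, \emph{Proc.\ ALENEX/ANALCO} (2005), 259--262.

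\bibitem{CL} X. Chen and K. Liu, An FPRAS for counting common bases of two
matroids, arXiv:2610.06724 (2026).

\bibitem{C} P. J. Creed, \emph{Counting and Sampling Problems on Eulerian
Graphs}, Ph.D. thesis, University of Edinburgh, 2010.

\bibitem{GS} Q. Ge and D. \v{S}tefankovi\v{c}, The complexity of counting
Eulerian tours in 4-regular graphs, \emph{Algorithmica} {\bf 63} (2012),
588--601.

\bibitem{JVW} F. Jaeger, D. L. Vertigan and D. J. A. Welsh, On the
computational complexity of the Jones and Tutte polynomials,
\emph{Math.\ Proc.\ Cambridge Philos.\ Soc.} {\bf 108} (1990), 35--53.

\bibitem{K} A. Kotzig, Eulerian lines in finite 4-valent graphs and their
transformations, in \emph{Theory of Graphs (Proc.\ Colloq., Tihany, 1966)},
Academic Press, 1968, 219--230.

\bibitem{M} P. Martin, \emph{\'Enum\'erations eul\'eriennes dans les
multigraphes et invariants de Tutte--Grothendieck}, thesis, Grenoble, 1977.

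\bibitem{MW} M. Mihail and P. Winkler, On the number of Eulerian
orientations of a graph, \emph{Algorithmica} {\bf 16} (1996), 402--414.

\bibitem{MR} C. Moore and A. Russell, Circuit partitions and \#P-complete
products of inner products, arXiv:1001.2314 (2010).

\bibitem{V1} L. G. Valiant, The complexity of computing the permanent,
\emph{Theoret.\ Comput.\ Sci.} {\bf 8} (1979), 189--201.

\bibitem{V2} L. G. Valiant, The complexity of enumeration and reliability
problems, \emph{SIAM J. Comput.} {\bf 8} (1979), 410--421.

\end{thebibliography}

\end{document}
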